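\documentclass[a4paper,10pt]{article}
\usepackage[margin=0.85in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ind}{\mathrm{ind}_{\mathrm{low}}}
\newcommand{\indh}{\mathrm{ind}_{\mathrm{high}}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\sM}{\mathsf M}
\newcommand{\se}{\mathsf e}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{The maximal growth rate of Stokes waves\\ in constant vorticity flows of finite depth}
\author{Claude}
\date{Autonomous unpublished manuscript}
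\maketitle

\begin{abstract}
We determine the maximal growth rate of small Stokes waves of finite depth, for every constant vorticity and every wave number. For a wave of amplitude $\epsilon$, it is an explicit positive multiple of $\epsilon^2$ or of $|\epsilon|^3$, up to an error $O(\epsilon^4)$. The first alternative holds exactly when one of the two instability criteria of Hsiao, Hur and Yang is met. When both fail, the resonance of order three is always unstable and dominates the spectrum, and this case does occur. The proof combines a spectral bound that is uniform in the frequency with a closed formula for the order-two coupling coefficient.
\end{abstract}

\tableofcontents

\section{Introduction}

A small periodic gravity wave on a linear shear current can be destabilized by infinitely many resonances. We ask how fast the most unstable perturbation grows. The flow is two dimensional, incompressible and inviscid, the depth is finite, and the perturbations keep the vorticity constant.

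For irrotational waves, the long-wave instability of Benjamin and Feir \cite{BF} was proved by Bridges and Mielke \cite{BM} in finite depth and by Nguyen and Strauss \cite{NS} in deep water. Berti, Maspero and Ventura \cite{BMV} described the spectrum near the origin.

Unstable bands away from the origin were computed in \cite{McL,DO} and expanded formally in \cite{CDT}. Hur and Yang \cite{HY} treated the resonance of order two. Berti, Corsi, Maspero and Ventura \cite{BCMV} treated every order, outside exceptional depths. Yang \cite{Y} proved with computer assistance that the order-two coefficient does not vanish up to the dimensionless depth $3/2$; see also \cite{An}. Hence all small irrotational waves are unstable. Creedon and Deconinck \cite{CD} compared the two leading growth rates formally. Bounds on the irrotational spectrum at large frequency appear in Rodrigues, Sun and Yang \cite{RSY} and in \cite{deep,threeD}.

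With constant vorticity, the modulational criterion of Thomas, Kharif and Manna \cite{TKM} was justified in \cite{FS,CN,HHY}. Francius and Kharif \cite{FK} observed quartet and quintet instabilities numerically, and Cadiot and Haziot \cite{CH} proved instability along one global branch. In infinite depth, small waves are unstable for every vorticity \cite{HHY2}. In finite depth, Hsiao, Hur and Yang \cite[Theorem 1.1]{HHY} proved instability for vorticity $\omega\neq0$ and wave number $\kappa$ whenever
\begin{equation}\label{crit}
\ind(\omega,\kappa)>0\qquad\text{or}\qquad\indh(\omega,\kappa)\neq0.
\end{equation}
Their numerics show a curve of parameters on which both conditions fail. Their theorem gives no upper bound for the growth rate.

We keep the normalization of \cite{HHY}. The depth and the wave speed are $1$, and the surface elevation is $\epsilon\sinh\kappa\cos\kappa x+O(\epsilon^2)$. The number $\mu_0>0$ solves $\mu_0^2+\omega\mu_0=\kappa\coth\kappa$, and $\Sigma(\epsilon)$ is the spectrum over all Bloch exponents. Put
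\[
S(\epsilon)=\sup_{\lambda\in\Sigma(\epsilon)}\Re\lambda,\qquad
G=\frac{\mu_0^2\tanh\kappa}{\kappa},\qquad
\Gamma_0=\frac{\max\{\ind,0\}}{2|c_2|},
\]
where $c_2\ne0$ is the dispersion coefficient of \cite[Section 5.2]{HHY}. The numbers $\Gamma_n\ge0$, $n\ge2$, are given by the finite formula \eqref{Gamma}. For $\omega\neq0$ one has $\Gamma_2^2=\indh$.

\begin{theorem}[Maximal growth rate]\label{main}
Fix any $\omega\in\mathbb R$ and $\kappa>0$, and let $\epsilon\to0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\Gamma_0>0$ or $\Gamma_2>0$, then $S(\epsilon)=\max\{\Gamma_0,\Gamma_2\}\,\epsilon^2+O(\epsilon^4)$.
\item If $\Gamma_0=\Gamma_2=0$, then $\Gamma_3>0$ and $S(\epsilon)=\Gamma_3|\epsilon|^3+O(\epsilon^4)$.
\item One has $\Gamma_2>0$ whenever $\tanh^2\kappa\le13/16$ or $G\le1/2$. Case \textup{(ii)} requires $G>10.8$ and $\sinh\kappa\ge G+1$. For every sufficiently large $G$ it occurs at some $\kappa$.
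\end{enumerate}
\end{theorem}

Thus \eqref{crit} is necessary and sufficient for growth of order $\epsilon^2$. Every sufficiently small nonzero wave has $S(\epsilon)\ge c(\omega,\kappa)|\epsilon|^3$ with $c(\omega,\kappa)>0$, and the exponent $3$ is optimal. For $\omega=0$ the theorem shows that the formal comparison in \cite{CD} governs the whole spectrum.

Three ideas come from earlier work. That only the highest harmonics of the wave enter a leading coupling coefficient is a principle of \cite{BCMV}. The use of Krein signatures goes back to MacKay and Saffman \cite{MS}. That growth rates decay faster than any power of the frequency was proved for irrotational waves in \cite{RSY}; our proof uses a factorization of an ordinary differential operator.

Sections \ref{s:ww}--\ref{s:spec} reduce the problem to one scalar equation. Sections \ref{s:BF} and \ref{s:high} treat the spectrum near and away from the origin. Section \ref{s:comp} compares the three indices and proves the theorem. The appendices contain the sign estimates. The decimals there are evaluations of elementary functions of one variable.

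\section{The water wave problem}\label{s:ww}

Rescale lengths and time by $\kappa$, so that the period is $2\pi$. At zero amplitude the depth is $h=\kappa$, gravity is $g=\mu_0^2/\kappa$, and the vorticity is $-\gamma$, where $\gamma=-\omega\mu_0/\kappa$. Write
\[
t=\tanh h,\quad C=1/t,\quad \tau=t^2,\quad s=1-\tau,\quad H=g+C .
\]
Then $g=C+\gamma$ and $G=gt$, and $(G,h)$ ranges over $(0,\infty)^2$. Let
\[
D=-i\partial_\xi,\qquad \cC=\coth(hD),\qquad K=K(D)=D\cC .
\]

Map a strip conformally onto the fluid, as in \cite{CV}. The surface becomes $\xi\mapsto(X(\xi),\eta(\xi))$, where $\eta$ has zero mean and $X_\xi=1+K\eta$. Write the surface velocity in the moving frame as $-p\,(X_\xi,\eta_\xi)$, and put $w=pD\eta$. The irrotational part of the complex velocity is holomorphic and real on the bottom. This fact and Bernoulli's law give
\begin{equation}\label{steady}
p(1+K\eta)=c-\gamma\eta-\cC w,\qquad (c-\gamma\eta-\cC w)^2-w^2=Q-2g\eta ,
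\end{equation}
with constants $c$ and $Q$. On the surface the pressure gradient is $-A\,(-\eta_\xi,X_\xi)$, and the Euler equations read
\begin{equation}\label{Taylor}
AD\eta=pD(\gamma\eta+\cC w),\qquad A(1+K\eta)=g-pDw .
\end{equation}
Here the parameters $h,g,\gamma,c,Q$ vary along the branch, with $c=Q=1$ at zero amplitude.

\section{Stokes waves of small amplitude}

\begin{lemma}\label{l:Stokes}
Let $\ve=\frac12\kappa\sinh\kappa\,\epsilon+O(\epsilon^3)$ be the first Fourier coefficient of $\eta$. The branch is analytic in $\ve$, and its parameters are even in $\ve$. Each $f\in\{\eta,p,A\}$ is real and even in $\xi$, and
\[
\hat f(\pm j)=f_j\ve^j+O(\ve^{j+2}),\qquad |\hat f(\pm j)|\le(c_*|\ve|)^j\quad(j\ge1).
\]
The formal series $\sum_{j\ge0} f_jz^j$ satisfy \eqref{steady} and \eqref{Taylor}, with $D=z\partial_z$ and with the parameters of zero amplitude.
\end{lemma}

\begin{proof}
System \eqref{steady} and the normalizations of the depth and the mean current are analytic and translation invariant. On the mode $j\ne0$, the determinant of the linear part is a nonzero multiple of $K(j)-C$, which vanishes only for $|j|=1$. Lyapunov--Schmidt reduction gives an analytic branch. By local uniqueness it is the branch of \cite[Proposition 3.1]{HHY}.

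A half-period shift changes $\ve$ into $-\ve$. By induction, the coefficient of $\ve^j$ contains only harmonics of size at most $j$. Schwarz's lemma gives the bound on $\hat f$. Collecting the terms $\ve^je^{ij\xi}$ gives the last assertion.
\end{proof}

The first coefficients are $\eta_1=p_0=1$, $A_0=g$, and
\begin{equation}\label{coef}
\begin{gathered}
p_1=-H,\qquad A_1=-1-gC,\qquad \eta_2=\tfrac12\big(Cg^2+(C^2+1)g+C^3\big),\\
p_2=-(H+2t)\eta_2+\tfrac12(3C+t)H,\qquad A_2=-\big(4+(C+t)g\big)\eta_2+3H+C(1+gC).
\end{gathered}
\end{equation}

\section{The spectral problem}\label{s:spec}

\subsection{The linearized problem}

Let $\phi$ be the perturbation of the velocity potential and let $\psi=i\tanh(hD)\phi$ be its conjugate, both evaluated on the unperturbed surface. Let $\chi_\xi$ be the normal displacement multiplied by $|(X_\xi,\eta_\xi)|$. These are the good unknowns of \cite[Section 4.1]{HHY} in the coordinate $\xi$. With $\lambda=i\kappa\sigma$, the two surface conditions become
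\[
i\sigma\chi-p\chi_\xi=-\psi,\qquad i\sigma\phi-p\phi_\xi-\gamma\psi+A\chi_\xi=0 .
\]
Put $\sM=pD-\sigma$. Eliminating $\phi$ gives $\cN\chi=0$, where
\[
\cN=\sM\cC\sM+\gamma\sM-AD,\qquad \cH:=D\cN=(Dp-\sigma)K\sM+\gamma D\sM-DAD .
\]
The Bloch fibers are elliptic of index zero. Hence $\lambda\neq0$ lies in $\Sigma(\epsilon)$ if and only if $\cH\chi=0$ for some nonzero $\chi$ with frequencies in $\alpha+\mathbb Z$, $\alpha\in\mathbb R$. For integer $\alpha$, the two surface conditions fix the additive constants in $\chi$ and $\phi$, because $\sigma\neq0$.

In the Fourier basis $\cH$ is symmetric, and it is real for real $\sigma$. The reflection $\xi\mapsto-\xi$ changes $(\sigma,\alpha)$ into $(-\sigma,-\alpha)$. We may therefore assume $\Re\sigma\ge0$, and $S(\epsilon)=\kappa\sup|\Im\sigma|$.

\subsection{The spectrum at zero amplitude}

At $\ve=0$ the symbol of $\cH$ is
\[
\mathsf h(k,\sigma)=K(k)(k-\sigma)^2+\gamma k(k-\sigma)-gk^2=K(k)(\sigma-\sigma_+(k))(\sigma-\sigma_-(k)).
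\]
The roots are real, $\sigma_-\le k\le\sigma_+$, $\sigma_\pm(k)=k+O(|k|^{1/2})$, and $\sigma_+(-k)=-\sigma_-(k)$. We use the following facts from \cite[Lemmas 4.3 and 6.1]{HHY}, whose proofs include $\omega=0$.
\begin{itemize}
\item On $(0,\infty)$, $\sigma_-$ is strictly convex with $\sigma_-''>0$, and $\sigma_+'>1>\sigma_-'$. Moreover $\sigma_-(0)=\sigma_-(1)=0$.
\item For $\sigma>0$, the difference between the positive roots of $\sigma_-=\sigma$ and $\sigma_+=\sigma$ increases from $1$ to $\infty$.
\item Once this difference is at least $2$, the symbol has no other real root.
\end{itemize}
For each integer $n\ge2$ there is thus a unique $k>0$ with $\sigma_+(k)=\sigma_-(k+n)=:\sigma_n$.

These are the only collisions of opposite branches with $\sigma>0$. Indeed, let $\sigma_+(-k')=\sigma_-(k'')>0$ with $k'>0$. Then $k''>1$ and $\sigma_-(k')+\sigma_-(k'')=0$. Strict convexity gives $1<k'+k''<2$, so $k'+k''$ is not an integer.

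Write $\cH=\operatorname{diag}\mathsf h+V$. By Lemma \ref{l:Stokes}, after enlarging $c_*$,
\begin{equation}\label{V}
|V_{kk'}|+|\partial_\sigma V_{kk'}|\le(c_*|\ve|)^{\max\{1,|k-k'|\}}W_kW_{k'},\qquad W_k^2=(1+|k|)(1+|k|+|\sigma|)^2 .
\end{equation}

\section{The Benjamin--Feir instability}\label{s:BF}

\begin{proposition}\label{p:low}
For small fixed $\sigma_0>0$, the maximum of $\Re\lambda$ over $|\sigma|\le\sigma_0$ is $\Gamma_0\epsilon^2+O(\epsilon^4)$.
\end{proposition}

\begin{proof}
Only small $\alpha$ can contribute. Take the Schur complement $E$ of $\cH$ on the span of $e^{i\alpha\xi}\{1,\cos\xi,\sin\xi\}$. Its determinant is analytic, real for real arguments, and even in $\ve$. It has four zeros $\sigma$ near $0$.

At $\sigma=\alpha=0$ we have $\cH1=0$, and $\cH\eta=0$ by \eqref{Taylor}. So the rows and columns of $E$ belonging to $1$ and $\cos\xi$ vanish there. By reflection, the entries between these two functions are even in $(\sigma,\alpha)$, and their entries with $\sin\xi$ are odd. Hence $\det E$ is even in $(\sigma,\alpha)$ and vanishes to fourth order, for every $\ve$.

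Put $\sigma=\alpha\Lambda$. Then $\alpha^{-4}\det E$ is analytic in $(\Lambda,\alpha^2,\ve^2)$. At $\alpha=\ve=0$ it has the double root $\sigma_-'(1)$ and the simple roots $\sigma_\pm'(0^+)$, and these three numbers are distinct. The simple roots stay real. By Weierstrass preparation the other two are $\Lambda_0\pm\sqrt{\mathsf D}$, with $\Lambda_0$ and $\mathsf D$ real analytic in $(\alpha^2,\ve^2)$. In terms of the unscaled Bloch exponent $\varrho=\kappa\alpha$,
\[
\mathsf D=c_2^2\varrho^2-I\epsilon^2+O(\varrho^4+\epsilon^4),\qquad |\Re\lambda|=|\varrho|\sqrt{\max\{-\mathsf D,0\}},
\]
where $c_2=-\sigma_-''(1)/(2\kappa)$ and $I$ is analytic in $(\omega,\kappa)$.

When $\ind>0$ and $\omega\ne0$, \cite[Theorem 5.4]{HHY} gives $|\Re\lambda|=m\epsilon^2\sqrt{\ind-c_2^2m^2}+O(\epsilon^3)$ at $\varrho=m\epsilon$, for small fixed $m>0$. So $I=\ind$ on an open set, and therefore everywhere by analyticity. Maximizing over $\varrho$ proves the claim. When $I=0$, note that $\mathsf D<0$ forces $\varrho=O(\epsilon^2)$.
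\end{proof}

\section{The spectrum away from the origin}\label{s:high}

\subsection{The resonance of order $n$}

Let $\sigma_n=\sigma_+(k)=\sigma_-(k+n)$, and put
\[
a=\sigma_n-k>0,\quad b=n-a>0,\quad C_j=\coth h(k+j),\quad U_j=(j-a)C_j .
\]
In $e^{-ik\xi}\cN e^{ik\xi}$, set $\sigma=\sigma_n$ and replace $p,A$ by the series of Lemma \ref{l:Stokes}. We still write $\cN$ for the resulting operator on power series in $z$. It is lower triangular. Its diagonal entries $d_j=\mathsf h(k+j,\sigma_n)/(k+j)$ satisfy $d_0=d_n=0$, and $d_j<0$ for $0<j<n$. The next two diagonals are
\begin{equation}\label{entries}
\begin{aligned}
\cN_{j+1,j}&=(k+j)\big[(U_j+U_{j+1}+\gamma)p_1-A_1\big],\\
\cN_{j+2,j}&=(k+j)\big[(U_j+U_{j+2}+\gamma)p_2+(k+j+1)C_{j+1}p_1^2-A_2\big].
\end{aligned}
\end{equation}
On series without constant term there is a unique linear functional $\la\cdot\ra$ such that $\la z^n\ra=1$, $\la z^j\ra=0$ for $j>n$, and $\la\cN z^j\ra=0$ for $j\ge1$. Define
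\begin{equation}\label{Gamma}
\beta_n=\frac{\la\cN1\ra}{k},\qquad
\Gamma_n=\kappa\Big(\frac{\kappa\sinh\kappa}2\Big)^n|\beta_n|\sqrt{\frac{k(k+n)}{(2aC_0-\gamma)(2bC_n+\gamma)}} .
\end{equation}
The radicand is positive, because $\partial_\sigma\mathsf h$ equals $k(2aC_0-\gamma)>0$ at $k$ and $-(k+n)(2bC_n+\gamma)<0$ at $k+n$.

\begin{proposition}\label{p:res}
For $(\sigma,\alpha)$ near $(\sigma_n,k)$, the maximum of $\Re\lambda$ is $\Gamma_n|\epsilon|^n+O(|\epsilon|^{n+2})$.
\end{proposition}

\begin{proof}
Take the Schur complement $E$ on the modes $\alpha$ and $\alpha+n$. Its diagonal entries are $\mathsf h+O(\ve^2)$. A chain of modes joining $\alpha$ to $\alpha+n$ contributes at order $\ve^n$ only if it is increasing and uses only the coefficients $p_j,A_j$. Together with parity in $\ve$, this gives
\[
E_{12}=E_{21}=\ve^n\big[k(k+n)\beta_n+O(|\sigma-\sigma_n|+|\alpha-k|+\ve^2)\big].
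\]
Dividing out the nonvanishing factors of $E_{11}$ and $E_{22}$ turns $\det E=0$ into
\[
(\sigma-\lambda_1)(\sigma-\lambda_2)=-F(\sigma)^2 .
\]
Here $\lambda_1=\sigma_+(\alpha)+O(\ve^2)$ and $\lambda_2=\sigma_-(\alpha+n)+O(\ve^2)$ are real. The function $F$ is $E_{12}$ divided by the geometric mean of the moduli of those factors, and it is real analytic.

Each of the two roots satisfies $|\Im\sigma|\le|F(\sigma)|$. Both roots are real unless $\lambda_1-\lambda_2=O(\ve^2)$. Since $\sigma_+'>\sigma_-'$, nonreal roots require $|\alpha-k|+|\sigma-\sigma_n|=O(\ve^2)$, and there $\kappa|F|=\Gamma_n|\epsilon|^n+O(|\epsilon|^{n+2})$. At the value of $\alpha$ where $\lambda_1=\lambda_2$, the roots are $\lambda_1\pm iF(\sigma)$. So the bound is attained.
\end{proof}

For $n=2$ these are the two roots studied in \cite[Theorem 6.5]{HHY}. Comparison with the limiting quadratic there gives $\Gamma_2^2=\indh$.

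\subsection{Bounds that are uniform in the frequency}

\begin{lemma}\label{l:large}
For each $N$, every eigenvalue with $|\sigma|\ge R_N$ satisfies $|\Im\sigma|\le|\sigma|^{-N}$, uniformly for small $\ve$.
\end{lemma}

\begin{proof}
Let $\cH\chi=0$ with $\|\chi\|_{L^2}=1$. Outside the zone $|k-\sigma|\le|\sigma|/2$ we have $|\mathsf h|\gtrsim W_k^2$. By \eqref{V} and a Neumann series, the zone is nonempty and $\hat\chi$ decays exponentially away from it. In the zone, $k\ge|\sigma|/3$.

Now $K(k)-k$ is exponentially small for large $k>0$, and $p,A$ are analytic. So we may replace $K$ by $D$ in $\cH\chi=0$ with an error $O(|\sigma|^{-\infty})$. We may then cancel the factor $D$, since the low Fourier coefficients of all terms are exponentially small. With $B=A/p>0$, this gives
\[
\sM^2\chi+(\gamma-B)\sM\chi-\sigma B\chi=O(|\sigma|^{-\infty})\quad\text{in }L^2 .
\]

The Riccati equation $pD\rho+\rho^2+(\gamma-B)\rho=\sigma B$ has a formal solution $\rho=\sqrt{\sigma B}+\sum_{j\ge0}\rho_j\sigma^{-j/2}$. The $\rho_j$ are periodic, bounded uniformly in $\ve$, and satisfy $\rho_j(-\xi)=\overline{\rho_j(\xi)}$. Truncating the series, we get
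\[
(\sM+\rho+\gamma-B)(\sM-\rho)\chi=O(|\sigma|^{-2N-1}).
\]

Replacing $\sigma$ by $\Re\sigma$ in $\rho$ costs $O(|\Im\sigma||\sigma|^{-1/2})$. After this replacement $\Im\rho$ is odd and uniformly bounded. It is removed by conjugation with the exponential of a periodic primitive of $\pm\Im\rho/p$. Each factor then becomes a symmetric operator in $L^2(d\xi/p)$ minus $i\Im\sigma$. So each factor is bounded below by a constant times $|\Im\sigma|$, and $|\Im\sigma|^2\lesssim|\sigma|^{-2N-1}$.
\end{proof}

\begin{proposition}\label{p:rest}
Fix $\sigma_0>0$. Outside the neighborhoods in Proposition \ref{p:res} with $n=2,3$, all eigenvalues with $|\sigma|\ge\sigma_0$ and $\Re\sigma\ge0$ satisfy $\Im\sigma=O(\ve^4)$, uniformly.
\end{proposition}

\begin{proof}
Let $\ve>0$. By Lemma \ref{l:large} we may assume $|\sigma|\le\ve^{-1/100}$. Then \eqref{V} gives $|\Im\sigma|\le\ve^{1/2}$.

Let $\mathcal Z_\pm$ be the set of modes with $|\sigma-\sigma_\pm(k)|\le\ve^{1/4}$. These modes stay away from $k=0$, so the two sets are disjoint and $\pm\partial_\sigma\mathsf h(k,\Re\sigma)\gtrsim1$ on $\mathcal Z_\pm$. On all other modes $|\mathsf h|\gtrsim\ve^{0.27}W_k^2$, along the whole segment from $\Re\sigma$ to $\sigma$. Summing the Neumann series with \eqref{V}, we find that the Schur complement on $\mathcal Z_+\cup\mathcal Z_-$ is $\operatorname{diag}\mathsf h+\tilde V$, where
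\[
|\tilde V_{kk'}|\le\ve^{0.7\max\{1,|k-k'|\}},\qquad\|\partial_\sigma\tilde V\|=o(1).
\]

This matrix is real symmetric at $\Re\sigma$. Pair the reduced equation for $\chi_++\chi_-$ with $\chi_+-\chi_-$ and take imaginary parts. The result is
\[
|\Im\sigma|\,(|\chi_+|^2+|\chi_-|^2)\lesssim\|\tilde V_{+-}(\Re\sigma)\|\,|\chi_+|\,|\chi_-| .
\]
Hence $\Im\sigma=O(\ve^{4.2})$, unless two modes of opposite branches differ by at most $5$. In that case $\sigma$ is bounded, and $(\sigma,\alpha)$ is within $o(1)$ of a resonance of order $2\le n\le5$. Proposition \ref{p:res} settles $n=4$ and $n=5$.
\end{proof}

Propositions \ref{p:low}, \ref{p:res} and \ref{p:rest} together give
\begin{equation}\label{S}
S(\epsilon)=\max\{\Gamma_0\epsilon^2,\ \Gamma_2\epsilon^2,\ \Gamma_3|\epsilon|^3\}+O(\epsilon^4).
\end{equation}

\section{Comparison of the three indices}\label{s:comp}

It remains to show that $\Gamma_0$, $\Gamma_2$ and $\Gamma_3$ never vanish together. At the resonance $n=2$, put
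\[
m=1-a,\quad q=ab=1-m^2,\quad x=C(C-U_1),\quad y=2-x,\quad \theta=Gk/a,\quad Z=G+\theta .
\]

\begin{lemma}\label{l:Psi}
One has $\frac12<m<1$, $a<x<b$, $\tau x<\frac12$, and
\begin{equation}\label{rel}
q=\tau xy,\qquad Z=mb/x=1+atC_0,\qquad \theta(Z-1)=GtK(k).
\end{equation}
If $k\le1$ then $t/h\le\theta\le1$. If $k\ge1$ then $G\le Z-1\le a$. Moreover
\[
\beta_2=\frac{C^3\Psi}{2xG},\qquad \Psi=\mathcal R-\tau\mathcal T,
\]
where
\begin{align*}
\mathcal R={}&-x^2(3G^4+6G^3+7G^2+4G+1)+x(12G^3+22G^2+16G+4)-(10G^2+10G+4)\\
&+q\big[11G^2+16G+7-x(8G^3+16G^2+12G+4)\big]-4q^2(G+1)^2,\\
\mathcal T={}&2\big[1-q-x(2-q)\big]G^2+6(1-q)G-q(1+2x).
\end{align*}
\end{lemma}

\begin{proof}
For any $n$, the equations $d_0=d_n=0$ read
\begin{equation}\label{ends}
g\sigma_n=a(aC_0+C)=b(bC_n-C).
\end{equation}
For $n=2$ they give $b^2C_2-a^2C_0=2C$. Since $C_2<\min\{C_0,C\}$, this forces $m>\frac12$.

Insert the addition formulas $C_0=(CC_1-1)/(C-C_1)$ and $C_2=(CC_1+1)/(C+C_1)$. The result is $(C^2-1)(2U_1-C)=m^2C(C_1^2-1)$. With $e=C-U_1$, this says that $e<C/2$ and $e(2t-e)=ab$. It follows that
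\[
U_0=C-mb/e,\qquad U_2=C+ma/e,\qquad d_1=-2tm,\qquad g(k+1)=m(g+2t-e).
\]
This proves \eqref{rel} and the bounds on $x$. The last relation in \eqref{rel} can be written $(1-\theta)Z=G(1-tK(k))$. Since $K$ increases from $1/h$ and $K(1)=C$, the assertions for $k\le1$ and $k\ge1$ follow.

Finally, $k\beta_2=\cN_{20}-\cN_{21}\cN_{10}/d_1$. With $Y=g^2+gC+C^2-1-eH$, formula \eqref{entries} gives
\[
\beta_2=\Big(H-\frac{2m^2}e\Big)p_2-A_2+\frac{g+2t-e}{g}\Big\{(C-e)H^2+\frac C2\Big[\Big(Y-\frac{Hm^2}e\Big)^2-\frac{H^2m^2}{e^2}\Big]\Big\}.
\]
Insert \eqref{coef}, $m^2=1-2te+e^2$, $e=tx$ and $g=CG$, and collect powers of $G$.
\end{proof}

As checks, which are not used below, $\Psi$ vanishes numerically at $(\omega,\kappa)\approx(0,1.8494)$ and $(-7.0949,3.6987)$, in agreement with \cite{HY,HHY}. Also $\Gamma_0=\Gamma_2$ near $(0,1.4308)$, in agreement with \cite{CD}.

Let $\tau_1=13/16$ and $h_1=\operatorname{artanh}\sqrt{\tau_1}=1.47957\ldots$. Define $G_i$ and $h_i$ by the following table. Its last four rows are used in the appendices.
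\[
\begin{array}{c|cccccccc}
i&1&2&3&4&5&6&7&8\\\hline
G_i&2&2.7&3.65&4.8&6&7.5&9.2&10.8\\
h_i&h_1&1.58&1.75&1.96&2.17&2.43&2.72&2.98\\\hline
\theta_i&0.73&0.675&0.61&0.545&0.495&0.44&0.395&0.36\\
\chi_i&0.592&0.509&0.421&0.3383&0.2353&0.1593&0.1127&\\
L(G_i)/\chi_i>&5.44&7.95&12.13&18.75&32.3&57.4&96.6&\\
\mathcal J(G_i,h_i)/G_i^4>&0.31&0.10&0.10&0.17&0.18&0.35&0.68&0.82
\end{array}
\]
The next three propositions are proved in Appendices \ref{A}, \ref{B} and \ref{Cc}.

\begin{proposition}\label{pA}
Suppose $\beta_2\le0$. Then $G>\frac12$ and $h>h_1$. If $G\ge G_i$ with $i\le7$, then $h>h_{i+1}$. If $G\ge G_8$, then $\sinh h\ge G+1$.
\end{proposition}

\begin{proposition}\label{pB}
If $h\ge h_i$ and $\frac12\le G\le G_i$ for some $i$, then $\ind>0$.
\end{proposition}

\begin{proposition}\label{pC}
If $G\ge10.8$ and $\sinh h\ge G+1$, then $\beta_3<0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
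Suppose $\Gamma_0=\Gamma_2=0$. Applying Propositions \ref{pA} and \ref{pB} in turn gives $h>h_1$, $G>G_1$, $h>h_2$, and so on up to $G>G_8$. Then $\sinh h\ge G+1$, and $\Gamma_3>0$ by Proposition \ref{pC}. With \eqref{S} and Proposition \ref{pA}, this proves everything except that case (ii) occurs.

Let $G$ be large. At $\sinh h=G$ we have $\beta_2>0$ by Proposition \ref{pA}. At $\sinh h=G^2$, use \eqref{LO} below. There $\theta\le1$ and $a\sim2/G$, so $\Omega\ge a$ and $\Lambda=O(G^2)$. Hence $\beta_2<0$, and $\beta_2$ vanishes at an intermediate depth. At that depth the coefficients in \eqref{J} are bounded and $b_6\le-t/h$, with $h=O(\log G)$. Therefore $\ind<0$.
\end{proof}

\appendix

\section{The sign of the order-two coefficient}\label{A}

We prove Proposition \ref{pA}. Write $M=m^2$.

\subsection{The range $G\le1/2$}

Put $\iota=2m-1$, $\varpi=\tau x$ and $d=2M-x$. Then $y=d+2q$ and $\varpi=\frac12-\frac d{2y}$, so $d>0$. Using $q=\varpi y$, we find
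\[
\Psi=\psi_0+\psi_1G+\psi_2G^2+x(6d+4q-3xG)G^3,
\]
where
\begin{gather*}
\psi_0=\tau q-d(\varpi+d),\qquad \psi_1=8M-2-3\varpi-d(3\tau+4q+4d),\\
\psi_2=\tfrac52\iota(2+\iota)-\frac{d(1+2M)}{2y}+d(12M-6-\tau-7d).
\end{gather*}
Since $Z\le\frac32$, we have $x\ge\frac23mb\ge\frac12$ and $d\le\frac23m\iota$. Hence $12M-6-\tau-7d\ge-4$, and
\[
\frac{d(1+2M)}{2y}\le\frac{\iota m(1+2M)}{2(3-m-M)}\le\iota\Big(\frac16+\frac43\iota\Big)
\]
by convexity. Thus $\psi_2\ge3\iota$. From $\tau\ge\varpi/(2M)$ and $\varpi\le\frac12$ we also get
\begin{equation}\label{sq}
2\tau q+8M-2-3\varpi\ge\frac{(4M-1)^2}{2M}\ge\frac92\iota^2 .
\end{equation}

\emph{Let $k\le1$.} Then $d\le2M-mb/(1+G)$, which implies $d/G\le2m\iota-d$. Use \eqref{sq}, together with $\tau\le3/(4mb)$ and $2m\iota+3d+4q\le4$. This gives
\[
\frac\Psi G\ge\frac92\iota^2-m\iota-\Big(\frac72+\frac9{4mb}\Big)\Big(2M-\frac{mb}{1+G}\Big)+3\iota G+x(4-7M)G^2 .
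\]
For fixed $x$ and $m$, the right side decreases in $G\le\frac12$. Indeed, its third term has derivative at most $-\frac{13}6-\frac{14}9\iota$, while $x(4-7M)$ is at most $\frac87$ and is negative for $\iota>0.52$. At $G=\frac12$ the right side is at least
\[
\tfrac{17}6\iota^2-\tfrac76\iota+\tfrac x{16}(9-14\iota-7\iota^2).
\]
This is affine in $x$, and at $x=\frac12$ and $x=2$ it has negative discriminant in $\iota$. So $\Psi>0$.

\emph{Let $k\ge1$.} Then $G\le a$, so $\Psi\ge\psi_0+\psi_1G$. It suffices to check this affine function at $G=0$ and $G=a$. We have $d\le ma\iota/(1+a)\le0.172\iota$. Hence $d/y\le\iota/5$, $\varpi\ge\frac25$ and $\tau\ge1/(5M)$. Therefore
\[
\psi_0=q\Big[\tau-\frac dy\Big(1+\frac d\varpi\Big)\Big]\ge\frac q5\Big[\frac1M-\iota\Big(1+\frac52a\Big)\Big]>0 .
\]
Next use \eqref{sq}, $d/a\le m\iota-d$, $m\iota+4q+3d\le3$ and $\tau\ge q\ge\frac34(1-\iota)$. They give
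\[
\frac{\psi_0}a+\psi_1\ge\frac92\iota^2+\tau(b\iota-3d)-\frac{m\iota}2-\frac52d\ge\iota\,(0.05+3\iota)>0 .
\]

\subsection{The range $G\ge1/2$, $h\le h_1$}

Here $k\le1$. Put $u=1/(G+1)\le\frac23$, $\varsigma=2-x/u$ and $\varkappa=\frac43+\frac u2$. We first show that
\begin{equation}\label{cone}
q\le\varsigma\le\varkappa q .
\end{equation}
By \eqref{rel},
\[
\frac\varsigma q=\frac32+\frac a{2b}-\frac{G(1-tK(k))}{\tau yZ},\qquad yZ=2(Z-1)+3a-a^2 .
\]
Since $Z-1\ge GtK(k)\ge Gt/h$, the last fraction is at most $(h/t-1)/(2\tau)$. This increases with $h$ and is below $0.4$ at $h_1$. The left inequality in \eqref{cone} follows.

By its partial fraction expansion, $K$ is concave in $k^2$. Also $tK'(1)=1-2h/\sinh2h\ge2\tau/3$. Hence $1-tK(k)\ge\tau(1-k^2)/3$. As $k\le a/G$ and $Z\le G+1$, we get
\[
\frac\varsigma q\le\frac43+f,\qquad f=\frac a{2b}+\frac{3a-a^2+2a^2/G}{6(2G+3a-a^2)} .
\]
The function $f$ increases with $a$. At $a=\frac12$ the inequality $f\le u/2$ reads $(2G-1)(4G^2-G-2)\le0$, which holds for $\frac12\le G\le0.84$. For $G\ge0.84$, use $aZ=\tau my\le\tau_1(2-\frac52a)$ and $\theta\ge0.6$. They give $a\le1.625/(G+2.63)$, and then
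\[
f\le\frac a{2b}+\frac{3.65a}{6(2G+2.5a)}\le\frac{0.41}{G+1.8}+\frac{0.5}{(G+1)(G+1.6)}\le\frac u2 .
\]
This proves \eqref{cone}.

Now define
\[
Q=u^2(\mathcal R-\tau_1\mathcal T)+\tfrac52(1-u)(q-\tau_1xy).
\]
Then $u^2\Psi-Q=(\tau_1-\tau)u^2\big[\mathcal T+\frac52G(G+1)xy\big]$. Since $(G+1)y\ge2G$, $xy\ge q$ and $x\le2M$, the bracket is at least
\[
\tfrac72M+\tfrac34(\tfrac32-M)q-q(1+4M)=\tfrac18(38M^2-11M+1)>0 .
\]
So it suffices to show $Q>0$. Expanding,
\[
Q=\alpha_0+\alpha_1q+\alpha_2\varsigma-4q^2+\alpha_3q\varsigma+\alpha_4\varsigma^2,
\]
where
\begin{gather*}
8\alpha_0=(1-u)(3+25u-51u^2+32u^3),\qquad16\alpha_1=-14+94u-31u^2,\\
16\alpha_2=-147u+229u^2-146u^3+64u^4,\qquad 8\alpha_3=64-51u+6u^2,\\
32\alpha_4=-96+192u-159u^2+63u^3-32u^4 .
\end{gather*}
On $[0,\frac23]$ we have $\alpha_0>0>\alpha_4$. By concavity in $\varsigma$, only the two edges of \eqref{cone} need checking.

On the edge $\varsigma=q$, $0\le q\le\frac34$, the three Bernstein coefficients of $Q$ are $\alpha_0$,
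\[
\tfrac1{128}(6+193u-622u^2+890u^3-320u^4),\qquad\tfrac1{512}(144+28u-1327u^2+2375u^3-800u^4).
\]
They are positive, as one sees after using $u^4\le\frac23u^3$.

On the edge $\varsigma=\varkappa q$, put $v=u-\frac12\in[-\frac12,\frac16]$. The negative of the discriminant in $q$ is
\[
4\alpha_0(\alpha_4\varkappa^2+\alpha_3\varkappa-4)-(\alpha_1+\alpha_2\varkappa)^2=0.0571-0.1602v+v^2R(v),
\]
where, with coefficients rounded,
\[
R=12.707-22.871v-107.818v^2-73.707v^3-36.415v^4-8.224v^5+0.359v^6 .
\]
The polynomial $R$ is concave on the interval and exceeds $4$ at both ends. So the discriminant is negative. Hence $Q>0$ and $\Psi>0$.

\subsection{The range $G\ge2$, $h\ge h_1$}

Let $\delta=x-a$, so that $\delta(b-x)=sxy$. Substituting $xG=mb-x\theta$ in $\Psi$ gives, for all parameters,
\[
\Psi=(G+1)\big\{\delta\,[(Z-m)B_1+B_0]-a\Omega\big\}+s(\mathcal T-xyG),
\]
where $B_1=m^3+3M-m+3$ and
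\begin{align*}
B_0&=m^4+3m^3-3M+1-(4M-2m)\theta-(M+6m-1)\theta^2+3a\theta^3+x(3\theta^3-3\theta^2+4\theta-1),\\
\Omega&=\Omega(a,\theta)=(6-8a+a^2)\theta^2-3a\theta^3-3a^2b\theta+ab(b^2-2).
\end{align*}
Dividing by $as(G+1)/\tau$, we see that
\begin{equation}\label{LO}
\Psi\ \text{ has the sign of }\ \Lambda-\Omega\sinh^2h,
\end{equation}
where
\[
\frac\Lambda Z=B_1+\frac{xB_0}{m(b-x)}+\frac{2mG+4m-2xG(1+M)/m}{y}-\frac{4M+q(1+2x)-xG(2M+x)}{my(G+1)} .
\]

\emph{A lower bound for $\Lambda$.} Assume $G\ge2$, $h\ge h_1$ and $Z\ge\frac52$. From $a<x\le\frac25mb$ we get $m\ge0.608$. Together with $q\ge\tau_1xy$, the bound $x\le\frac25mb$ also gives $x\le0.45$. If moreover $\theta\le0.73$, we claim that
\begin{equation}\label{Lam}
\Lambda/Z\ge L(G):=G+1.89-2/(G+1).
\end{equation}
Put $B_2=m+2+2M-4m/b\le4$. The third term of $\Lambda/Z$ equals
\[
G-B_2+\frac{\delta(2G-B_2)}y+\frac{x\theta}y\Big(1+\frac{2(1+M)}m\Big)\ \ge\ G-B_2+\frac52x\theta .
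\]
Three estimates then give \eqref{Lam}.
\begin{enumerate}[label=(\alph*)]
\item $B_1-B_2=m^3+M-2m+1+4m/b$ is increasing, and it exceeds $1.89$ at $m=0.608$.
\item $B_0+\frac52m(b-x)\theta\ge0$. To see this, bound the last two terms of $B_0$ below by $x(3\theta-1)$. The result is concave in $\theta$ and positive at $\theta=0$. At $\theta=\frac34$ it equals $m^4+3m^3-\frac{75}{16}M+\frac{25}{16}-\frac58x(3m-2)$, which exceeds $0.5-0.29$.
\item The numerator of the last term is at most $3.1m\le2my$. Use $xG\ge0.73mb$ and check $x=0$ and $x=0.45$. In both cases the excess over $3.1m$ decreases in $m$ and is negative at $0.608$.
\end{enumerate}

\emph{An upper bound for $\Omega$.} Since $K(k)^2\le h^{-2}+k^2$ and $a\le0.4$, relation \eqref{rel} gives
\[
\theta^2\Big[\Big(1-\frac{1-\theta}G\Big)^2-\Big(\frac{0.4}G\Big)^2\Big]\le\frac{t^2}{h^2}.
\]
So $G\ge G_i$ and $h\ge h_i$ imply $\theta\le\theta_i$. The function $\Omega$ is convex in $\theta\in[0,0.73]$, and $\Omega(a,0)\le0.47$. Using $aZ=\tau my$ for the first bound below, we obtain
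\[
\frac\Omega Z\le\max_{a\le0.4}\frac{a\,\Omega(a,\theta_i)}{1.55(1-a)\tanh^2h_i},\qquad
\frac\Omega Z\le\max_{a\le0.4}\frac{\Omega(a,\theta_i)}{G+\theta_i}.
\]
The first bound for $i\le3$, and the second for $4\le i\le7$, give $\Omega/Z\le\chi_i$. The maxima are attained near $a=0.31$ for $i\le3$, and near $a=0.046,\ 0.070,\ 0.096,\ 0.117$ for $i=4,\dots,7$.

\emph{Conclusion.} Suppose $\Psi\le0$, $G\ge G_i$ and $h_i\le h\le h_{i+1}$. Then $Z\ge\frac52$; for $i=1$ this uses $\theta\ge t/h>\frac12$. By \eqref{LO} and \eqref{Lam},
\[
\sinh^2h\ge L(G_i)/\chi_i>\sinh^2h_{i+1},
\]
a contradiction. Induction on $i$ gives the claims for $i\le7$. For $i=8$ we have $\max_a\Omega(a,0.36)<0.96$, so $\sinh^2h\ge(G+0.36)L(G)/0.96\ge(G+1)^2$. \qed

\section{The sign of the low-frequency index}\label{B}

We prove Proposition \ref{pB}. Put $l=t/h$ and $r=s/l$. In the explicit formula of \cite[Appendix C]{HHY}, the variable $1+X$ is our $G$. Multiply the expression $U+VW$ there by the positive number $\big[(2-l-r)G^2+2\tau G+\tau r\big]/G$. This shows that $\ind$ has the sign of $\mathcal J(G,h)=\sum_{j=0}^6b_jG^j$, where
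\begin{equation}\label{J}
\begin{aligned}
b_6&=2s-r-l,\qquad b_5=4+2\tau-2(1+\tau)r-(2+6\tau)l,\\
b_4&=6-6\tau+10\tau^2+(4\tau-3)r-(3+9\tau)l,\\
b_3&=4-6\tau+10\tau^2+(6\tau-2)r-(2+12\tau-2\tau^2)l,\\
b_2&=2-10\tau+18\tau^2-2\tau^3-(1-8\tau+10\tau^2)r-(1+7\tau-\tau^2)l,\\
b_1&=-2\tau+2\tau^2+2\tau^3+2\tau s^2r-4\tau sl,\qquad b_0=-2\tau^4-2\tau s^3+\tau(1-5\tau+7\tau^2)r .
\end{aligned}
\end{equation}

Let $h\ge h_1$. The derivatives of $\log(\tau l)$ and $\log(\tau r)$ with respect to $\log h$ are $3r-1$ and $2r+1-(1+\tau)/l$, and both are negative. Hence
\[
\tau l\le0.495,\qquad\tau r\le0.2501,\qquad l\le0.6093,\qquad r\ge1.641s .
\]
These bounds give $b_1,\dots,b_5>0$, while $b_6\le2s-2\sqrt s<0$. By Descartes' rule, the set of $G>0$ where $\mathcal J>0$ is an interval. It suffices to check $G=\frac12$ and $G=G_i$.

At $G=\frac12$,
\[
64\mathcal J=2(49-211\tau+428\tau^2-176\tau^3)+r(4\tau-1)(49-120\tau+128\tau^2)-l(49+384\tau-160\tau^2).
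\]
Inserting the bounds on $l$ and $r$ leaves a polynomial that is concave on $[\tau_1,1]$. It exceeds $0.7$ at both ends.

For $G\ge2$, the function $\mathcal J$ increases with $h$. First,
\[
\frac{hb_6'}{r}=\frac{\sinh^2h}{h^2}-l+\Big(\frac{1+\tau}l-4\tau\Big)-1
\]
is a sum of increasing terms and exceeds $0.09$ at $h_1$. Second, write $\mathcal J-b_6G^6=\mathsf A-r\mathsf B-l\mathsf C$, where $\mathsf A,\mathsf B,\mathsf C$ are the polynomials in $(G,\tau)$ read off from \eqref{J}. For $G\ge2$ and $\tau\ge\tau_1$, $\mathsf A$ increases with $\tau$, while $\mathsf B/\tau$ and $\mathsf C/\tau$ are positive and decrease. Since $\tau r$ and $\tau l$ decrease, the claim follows.

The values $\mathcal J(G_i,h_i)>0$ in the table finish the proof. \qed

\section{The sign of the order-three coefficient}\label{Cc}

We prove Proposition \ref{pC}. Now $n=3$. Put
\[
\nu=1/H,\qquad \se=C-1,\qquad \varrho=\gamma\nu,\qquad v=gk/a .
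\]
The hypotheses give $\nu\le0.085$, $\se\le0.51\nu^2$, $\varrho\ge0.829$ and $h\ge3.16$.

\subsection{The resonant modes}

By \eqref{ends}, $aC_0=v+\gamma$ and $g\sigma_3=a(g+v)=b(bC_3-C)$. The last quantity lies between $(3-a)(2-a)-3\se$ and $(3-a)(2-a)$. Thus $a\le6/g$ and $\tanh hk\le a/\gamma<0.06$, and $v=gK(k)/(v+\gamma)$. We obtain
\begin{equation}\label{par}
v\le0.35,\qquad4.36\nu\le a\le\min\{6\nu,0.39\},\qquad k\le0.39a\nu,\qquad hk\le1.21a\nu .
\end{equation}

Let $\zeta=H^2z/2$, and multiply $\la\cdot\ra$ by a positive constant so that $\la\zeta^3\ra=1$. Write
\[
P=p-1=-2\nu\hat P,\qquad\eta=2\nu^2\hat\eta,\qquad w=2\nu^2\hat w .
\]
Subscripts on these series denote coefficients in $\zeta$, and each series begins with $\zeta$. By \eqref{coef},
\[
1\le\hat\eta_2\le1+\se,\qquad \hat w_2=2\hat\eta_2-2\nu,\qquad1+2\nu-4.1\nu^2\le\hat P_2\le1+2\nu .
\]
Equations \eqref{steady} read $\hat P=\nu(\gamma\hat\eta+\cC\hat w+pK\hat\eta)$ and $\cC\hat w-C\hat\eta=\nu^2[(\gamma\hat\eta+\cC\hat w)^2-\hat w^2]$. At third order they give $0<\hat\eta_3<1.3$, $0<\hat P_3<1.7$ and $0<\hat w_3<3.4$.

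Put $\ell=\la\zeta\hat P\ra=\la\zeta^2\ra+\hat P_2$. We have $d_j=(j-a)^2C_j-b^2C_3+(3-j)C$; in particular $-d_1\ge4.42$. By \eqref{entries}, the relations $\la\cN\zeta^2\ra=\la\cN\zeta\ra=0$ become
\begin{align}
-\la\zeta^2\ra&=\frac{2+k}{2-a}\big(1+2(1-a)\nu\big)(1+\delta_1),&&|\delta_1|\le\se,\notag\\
-d_1\la\zeta\ra&=(1+k)\big[-2(1-2a\nu)\ell+\delta_2\big],&&|\delta_2|\le6\nu^2 .\label{l1}
\end{align}
Since $(2+k)/(2-a)=1+\sigma_3/(2-a)\le1+3\nu$, it follows that
\begin{equation}\label{mom}
-3.2\nu\le\ell\le0,\qquad|\la\zeta\ra|\le1.6\nu,\qquad|\la\zeta^2\ra|\le1.5,\qquad\la\hat P^2\ra=\hat P_2+\ell\ge0.868 .
\end{equation}
Let $\cN_0=pD\cC pD+\gamma pD-AD$, which is $\cN$ with $k=a=0$. The computation behind \eqref{l1} also gives $|\la\cN_0\zeta\ra|\le2|\ell|+6\nu^2\le7\nu$.

\subsection{Exact identities}

The terms of $\beta_3$ cancel to high order in $\nu$. The following identities display the cancellation. Put
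\[
\Theta=kP-a,\quad\sM=pD+\Theta,\quad\cE=\cC-1,\quad\Delta=\cC-\coth h(D+k),\quad J=pKP-(A-g).
\]
Equations \eqref{steady} and \eqref{Taylor} give $P=-(pK\eta+\cC w+\gamma\eta)$ and $\cN_0\eta=0$. Computing $\cN_0\cC\eta$ from the same equations gives
\[
J=-\cN_0\cE\eta-pD(\cC^2-1)w .
\]
Bernoulli's law factors as $p(1+\cE D\eta)(1-\gamma\eta-\cE w)=1-2g\eta$. Hence
\[
\eta=\frac{\nu(e_1-P)}{1-\varrho P},\qquad e_1=p\big[\cE(PD\eta)+(\gamma\eta+\cE w)\cE D\eta\big].
\]
Put also $e_2=p[K(P\eta)-PK\eta-\eta KP]+J\eta$. Expanding $\cN1$ and $\cN\eta=(\cN-\cN_0)\eta$, we find
\begin{align*}
\cN1/k&=(\Theta-v)P+E_0,&E_0&=\Theta\cE P-\sM\Delta P+J,\\
\cN\eta&=-\Theta P+\frac{\nu(av-\Theta^2)P}{1-\varrho P}+E_1,&E_1&=ke_2+\Theta\cE\Theta\eta-\sM\Delta\sM\eta-\frac{\nu(av-\Theta^2)e_1}{1-\varrho P}.
\end{align*}
The relation $\la\cN\eta\ra=0$ lets us eliminate $\la P\ra$. With $\tilde a=a(1+\nu(v-a))$,
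\begin{equation}\label{b3}
\frac{\la\cN1\ra}k=\frac{F_2\la P^2\ra+F_3\la P^3\ra}{\tilde a}+\la E_0\ra+\frac{v+a}{\tilde a}\la E_1\ra,
\end{equation}
where
\begin{align*}
F_2&=-av^2(g^{-1}-\nu\varrho)-\nu\varrho a^3+\nu ak(3v+a),\\
F_3&=\nu\big[\varrho^2a(v^2-a^2)+(v+a)k(2a\varrho-k)\big].
\end{align*}

\subsection{The main term and the errors}

We have $g^{-1}-\nu\varrho\ge3\nu^2$ and $k=av/g$. So \eqref{par} gives $F_2\le-0.79\nu a^3$ and $F_3\ge-\nu a^3$. Also $\la P^2\ra\ge3.472\nu^2$, $\la P^3\ra=-8\nu^3$ and $\tilde a\le1.03a$. The first term on the right of \eqref{b3} is therefore at most
\[
-2\nu^3a^2\le-38\nu^5 .
\]

On $\zeta$, the operator $\cE$ equals $\se$ and $\Delta$ is at most $2.43a\nu\se$. On $\zeta^2$ and $\zeta^3$ they are at most $\se^2/2$ and $1.21a\nu\se^2$. By \eqref{mom},
\[
|\la\Theta\zeta\ra|\le1.62a\nu,\qquad|\la p\zeta\ra|\le2.15\nu,\qquad|\la\sM\zeta\ra|\le2.2\nu .
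\]
Measure the errors in units of $2\nu^3\se$. The four terms of $E_0$ are
\[
\Theta\cE P,\qquad\sM\Delta P,\qquad\cN_0\cE\eta,\qquad pD(\cC^2-1)w .
\]
Through the mode $\zeta$ they contribute at most $9.8$, $2.1$, $7$ and $4.4$. The modes $\zeta^2$ and $\zeta^3$ add at most $45\se/\nu<2$ in total.

By the Leibniz rule, $K$ may be replaced by $D\cE$ in the bracket of $e_2$. The same bounds then show that the four terms of $E_1$ contribute at most $0.5a$, $0.7a$, $0.5a$ and $0.3a$. Also $(v+a)/\tilde a\le0.77/a$.

The total error is less than $29$ units, hence less than $30\nu^5$. By \eqref{b3}, $\la\cN1\ra/k\le-8\nu^5$, and so $\beta_3<0$. \qed

\end{document}
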